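\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\title{Which Atomic Splittable Congestion Games\\ are Immune to Braess Paradox?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujishige, Goemans, Harks, Peis and Zenklusen showed that matroids are the strategy spaces for which cheaper resources or smaller demands never raise the cost of a resource in a nonatomic congestion game. They left open whether anything similar is true for atomic splittable games, where players have market power and there is in general no potential function. We answer this question. Matroids are again exactly the strategy spaces immune to this \emph{weak} Braess paradox, provided that cost reductions are taken from a class which we determine exactly. The class contains all capacity expansions and all reductions between affine functions. For the \emph{strong} paradox, in which some player is worse off, matroids offer no immunity. We characterize immunity for every fixed family of set systems, and show that the paradox can occur whenever two players both have a choice about one resource. What matroids do guarantee is a bounded loss: for polynomial costs of degree $q$, the worst-case factor is exactly $1+q/4$, while every other set system can cause an unbounded loss with affine costs.
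\end{abstract}

\section{Introduction.}

The players of a congestion game choose subsets of a finite set of resources, and a resource becomes more expensive as its load grows. In a \emph{nonatomic} game, every player is negligible. In an \emph{atomic splittable} game, each of finitely many players controls a positive demand and may spread it over several subsets. This is the standard model for freight companies on a road network or for operators sharing servers and links~\cite{CCS,ORS}. Such a player takes into account that each unit she places on a resource makes her other units on it more expensive. As a result, equilibria are in general not the minimizers of a potential, and they need not be unique~\cite{BFHH}.

Braess~\cite{Braess} discovered that improving a network can make its users worse off. Fujishige, Goemans, Harks, Peis and Zenklusen~\cite{FGHPZ} asked which strategy spaces exclude this effect. They call it a \emph{weak} paradox if a reduction of costs or demands raises the equilibrium cost of a resource, and a \emph{strong} paradox if it raises the cost of a player. For nonatomic games they proved that matroids are exactly the structures immune to the weak paradox. The same holds for the strong paradox if strategy spaces may be embedded arbitrarily into the resources. Their paper ends with two open problems: to characterize the strong paradox without embeddings, and to decide whether similar results hold for atomic splittable games. Chen, Wang and Yu~\cite{CWY} recently solved the first problem for nonatomic games. We solve the second, together with the atomic version of the first.

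\subsection{Braess Paradox with Large Players.}

A small example shows that the nonatomic theory does not carry over unchanged. There are three resources with costs $c_e(t)=t$, $c_g(t)=12$ and $c_h(t)=6$. (Constant costs are used here only to obtain round numbers.) Player~1 splits six units between $e$ and $g$, and player~2 splits one unit between $e$ and $h$. In equilibrium, player~1 has $e$ to herself and pays $36$. Now lower the cost of $g$ to $9$. Player~1 moves two units to $g$, which draws player~2 onto $e$. The cost of $e$ drops from $6$ to $5$, so no resource has become more expensive. Nevertheless, player~1 now pays $4\cdot5+2\cdot9=38$. Both strategy spaces are matroids of rank one.

A second difference concerns the meaning of a cost reduction. Large players respond to the slope of a cost function as well as to its value, and a lower function may be steeper. One therefore has to find out which reductions can be expected to be harmless.

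\subsection{Our Results and Techniques.}

We call a lower cost function an \emph{improvement} if, at equal cost levels, its slope $c'(t)$ is no larger and the product $t\,c'(t)$ is no smaller. Every capacity expansion, which replaces $c(t)$ by $c(t/\kappa)$ with $\kappa\ge1$, is an improvement. So is every reduction of one affine function to another. We prove that improvements are exactly the reductions that are harmless in all matroid games (Theorem~\ref{thm:safe}). Immunity will always refer to improvements and demand reductions.

\paragraph{Weak Braess Paradox.}
Our first result is Theorem~\ref{thm:weak}.
\begin{framed}
Atomic splittable games over a family of set systems are immune to the weak Braess paradox if and only if the minimal sets of each system are the bases of a matroid.
\end{framed}
In fact, no marginal cost of any player on any resource can increase. The proof in~\cite{FGHPZ} relies on the Beckmann potential. We replace it by a double count of the flow on those pairs of a player and a resource whose marginal cost has gone up. Counted by players this flow cannot increase, and counted by resources it must.

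\paragraph{Strong Braess Paradox.}
A resource is \emph{mandatory} for a player if it lies in all of her minimal sets, and \emph{optional} if it lies in some but not all. Whether a resource has a \emph{complement} in a set system is a finite sign condition (Definition~\ref{def:compl}). Theorem~\ref{thm:strong} states the following, with no use of embeddings.
\begin{framed}
A family of set systems is immune to the strong Braess paradox if and only if no resource is optional for two players, and no resource that is mandatory for one player has a complement in the set system of another.
\end{framed}
The main difficulty is to produce a paradox from the bare fact that two arbitrary set systems share an optional resource. We let one player be much larger than the other. The large player is then steered by the slopes of the cost functions and the small one by their values, and these can be prescribed separately.

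\paragraph{Size of the Paradox.}
Since immunity to the strong paradox is so rare, we ask how much a player can lose (Theorem~\ref{thm:size}).
\begin{framed}
In matroid games with polynomial costs of degree $q$, the cost of a player can grow by a factor of at most $1+q/4$, and this is tight. Every non-matroid can cause an unbounded loss to a second player, already with affine costs.
\end{framed}

\subsection{Related Literature.}

For nonatomic games, Milchtaich~\cite{Milchtaich} showed that series-parallel networks are the undirected two-terminal networks immune to the strong paradox. Cominetti, Dose and Scarsini~\cite{CDS} studied monotonicity of loads in the demands. The criterion of Chen, Wang and Yu~\cite{CWY} inspects, for every positive cost vector, the linear dependencies among the cheapest strategies. Our definition of a complement has the same form. The idea of reading off substitutes and complements from elementary vectors goes back to Gale and Politof~\cite{GP} and Granot and Veinott~\cite{GV}.

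For atomic splittable games, the closest positive result known to us is that of Korilis, Lazar and Orda~\cite{KLO}: on parallel $M/M/1$ queues, added capacity lowers the marginal costs of the players. Kameda et al.~\cite{Kameda} gave load balancing examples in which a paradox is caused by the size of the players. The mechanism in our example is familiar from multimarket oligopoly~\cite{BGK}. Uniqueness of equilibria was proved for parallel links by Orda, Rom and Shimkin~\cite{ORS} and for a class of polymatroids by Harks and Timmermans~\cite{HT}. A recent preprint of Harks~\cite{Harks} treats uniqueness and proximity in polymatroid games. Our Theorem~\ref{thm:mono} implies uniqueness, and we do not claim this consequence as new.

\section{Atomic Splittable Congestion Games.}

A \emph{game} $\M=(N,E,(\S_i)_{i\in N},(c_e)_{e\in E},(d_i)_{i\in N})$ has a finite set $N$ of players and a finite set $E$ of resources. Player $i$ has a non-empty set system $\S_i\subseteq2^E$ and a demand $d_i\ge0$. A player with demand zero is simply absent. Let $\chi_S$ be the characteristic vector of $S\subseteq E$, and let $P_i$ be the convex hull of $\{\chi_S\mid S\in\S_i\}$. For $v\in\R^E$ we write $v(S)=\sum_{e\in S}v_e$.

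Player $i$ chooses a vector $x_i\in d_iP_i$. The \emph{load} of $e$ is $x_e=\sum_ix_{i,e}$. We call $c_e(x_e)$ its \emph{price} and $c'_e(x_e)$ its \emph{slope}. If $d_i>0$, the private cost of player $i$ per unit of demand is
\[
\pi_i(x)=\frac1{d_i}\sum_{e\in E}x_{i,e}\,c_e(x_e).
\]

\begin{assumption}
Every cost function $c:\R_{\ge0}\to\R_{\ge0}$ is strictly increasing, convex and continuously differentiable.
\end{assumption}

\subsection{Equilibria.}

A profile $x$ is an \emph{equilibrium} if no player can lower her private cost unilaterally. The private cost is convex in the player's own vector, so equilibria exist~\cite{Rosen}. They are described by the \emph{marginal costs}
\[
m_{i,e}=c_e(x_e)+x_{i,e}\,c_e'(x_e).
\]
Namely, $x$ is an equilibrium if and only if, for each $i$ with $d_i>0$, the vector $x_i/d_i$ is a convex combination of vectors $\chi_S$ with $S\in\S_i$ cheapest under $m_i$.

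Marginal costs are non-negative, and they are positive on the resources that the player uses. Hence only inclusion-wise minimal sets are used, and deleting the other sets does not change the equilibria. \emph{From now on, every $\S_i$ is a clutter}, that is, none of its sets contains another. A \emph{matroid game} is a game in which each $\S_i$ is the set of bases of a matroid.

\subsection{The Braess Paradox.}

\begin{definition}\label{def:impr}
A cost function $\bar c$ is an \emph{improvement} of $c$ if $\bar c\le c$ and if $\bar c(\bar t)=c(t)$ implies
\[
\bar c'(\bar t)\le c'(t)\qquad\text{and}\qquad \bar t\,\bar c'(\bar t)\ge t\,c'(t).
\]
A game $\bar\M$ is an \emph{improvement} of $\M$ if it has the same set systems, each $\bar c_e$ is an improvement of $c_e$, and $\bar d_i\le d_i$ for all $i$.
\end{definition}

For a capacity expansion $\bar c(t)=c(t/\kappa)$, the first inequality holds because $\kappa\ge1$, and the second holds with equality. Every improvement satisfies
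\begin{align}
\bar c(\bar t)\le c(t)&\quad\Longrightarrow\quad \bar c'(\bar t)\le c'(t),\label{eq:down}\\
\bar c(\bar t)>c(t)&\quad\Longrightarrow\quad \bar t>t\ \text{ and }\ \bar t\,\bar c'(\bar t)\ge t\,c'(t).\label{eq:up}
\end{align}
To see this, compare $\bar t$ with the point $s\ge t$ at which $\bar c(s)=c(t)$, and use that $\bar c'$ is nondecreasing.

\begin{definition}
A family $(E,\S_i)_{i\in N}$ admits the \emph{weak Braess paradox} if there are a game $\M$ over it, an improvement $\bar\M$, and equilibria $x,\bar x$ of the two games with $\bar c_e(\bar x_e)>c_e(x_e)$ for some $e$. It admits the \emph{strong Braess paradox} if they can be chosen with $\bar\pi_i(\bar x)>\pi_i(x)$ for some $i$ with $\bar d_i>0$. A family that does not admit a paradox is \emph{immune} to it.
\end{definition}

Throughout, a bar marks the quantities of the improved game.

\subsection{Prescribing Cost Functions.}

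In most of our constructions we choose the two equilibria first and fit cost functions afterwards. The marginal cost of the only user of a resource is $c^*(t):=c(t)+t\,c'(t)$. After a capacity expansion by $\kappa$ it is $c^*(t/\kappa)$.

\begin{lemma}\label{lem:fit}
\begin{enumerate}
\item[\rm(i)] For $h>0$ and $0\le M_1<M_2$, some affine cost function has $c^*(0)=M_1$ and $c^*(h)=M_2$.
\item[\rm(ii)] If $0<t_1<t_2$, $\gamma_1>0$ and $0<a_1<\frac{\gamma_2-\gamma_1}{t_2-t_1}<a_2$, then some cost function has $c(t_k)=\gamma_k$ and $c'(t_k)=a_k$ for $k=1,2$.
\item[\rm(iii)] If $0<t_1<t_2$ and $0<M_1<M_2$, then for all sufficiently small $\eta>0$ some cost function has $c^*(t_k)=M_k$ for $k=1,2$ and $c(t_2)-c(t_1)=\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $c(t)=M_1+(M_2-M_1)t/(2h)$. For (ii), choose a continuous, positive, nondecreasing derivative with values $a_k$ at $t_k$, with integral $\gamma_2-\gamma_1$ over $[t_1,t_2]$, and with integral less than $\gamma_1$ over $[0,t_1]$. For (iii), apply (ii) with $a_1=\eta/(2(t_2-t_1))$, $\gamma_1=M_1-t_1a_1$, $\gamma_2=\gamma_1+\eta$ and $a_2=(M_2-\gamma_2)/t_2$.
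\end{proof}

\section{A Characterization of the Weak Braess Paradox.}

\begin{framed}
\begin{theorem}\label{thm:weak}
For a family $(E,\S_i)_{i\in N}$ of clutters, the following are equivalent.
\begin{enumerate}
\item[\rm(I)] Each $\S_i$ is the set of bases of a matroid.
\item[\rm(II)] The family is immune to the weak Braess paradox.
\end{enumerate}
\end{theorem}
\end{framed}

\subsection{Proof of Theorem~\ref{thm:weak}: (I) $\Rightarrow$ (II).}

Let $P$ be the base polytope of a matroid or polymatroid with rank function $\mathrm{rk}$. The \emph{greedy vector} of an order $e_1,e_2,\dots$ of $E$ has entry $\mathrm{rk}(\{e_1,\dots,e_k\})-\mathrm{rk}(\{e_1,\dots,e_{k-1}\})$ at $e_k$. It minimizes over $P$ every linear function whose coefficients are nondecreasing along the order~\cite{Edmonds}. We need the following form of the well-known substitutes property of polymatroids.

\begin{lemma}\label{lem:greedy}
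Let $u$ and $\bar u$ minimize the linear functions with coefficients $m$ and $\bar m$ over $P$, and let $A=\{e\mid\bar m_e>m_e\}$. Then $\bar u(A)\le u(A)$.
\end{lemma}

\begin{proof}
Let $\prec$ sort $E$ by $m$, with the elements of $A$ last among ties. Its greedy vector minimizes $m+\eps\chi_A$ for all small $\eps>0$, so its sum over $A$ is at most $u(A)$. Let $\prec'$ sort $E$ by $\bar m$, with the elements of $A$ first among ties. In the same way, its greedy vector has sum at least $\bar u(A)$ over $A$.

If $b\notin A$, $a\in A$ and $b\prec a$, then $\bar m_b\le m_b\le m_a<\bar m_a$, and so $b\prec'a$. Transform $\prec$ into $\prec'$ by swapping adjacent elements on which the two orders disagree. A swap changes only two entries of the greedy vector and preserves their sum. By submodularity, the entry of the element moved to the later position does not increase. If exactly one of the two elements lies in $A$, then it is the one moved later. Thus no swap increases the sum over $A$.
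\end{proof}

\begin{theorem}\label{thm:mono}
Let $x$ be an equilibrium of a matroid game and $\bar x$ an equilibrium of an improvement. Then, for all $e\in E$ and $i\in N$,
\[
\bar c_e(\bar x_e)\le c_e(x_e)\qquad\text{and}\qquad\bar m_{i,e}\le m_{i,e}.
\]
\end{theorem}

\begin{proof}
Let $A_i=\{e\mid\bar m_{i,e}>m_{i,e}\}$ and $N_e=\{i\mid\bar m_{i,e}>m_{i,e}\}$. If $\bar d_i>0$, then Lemma~\ref{lem:greedy} applied to $x_i/d_i$ and $\bar x_i/\bar d_i$ gives $\bar x_i(A_i)\le x_i(A_i)$. For $\bar d_i=0$ this inequality is trivial. Summing over the players yields
\begin{equation}\label{eq:count}
\sum_{e\in E}\ \sum_{i\in N_e}(\bar x_{i,e}-x_{i,e})\le0.
\end{equation}
Fix a resource $e$, and let $a$ and $\bar a$ be its two slopes.

Suppose first that the price of $e$ has not increased. Then $\bar a\le a$ by~\eqref{eq:down}. Every $i\in N_e$ has $\bar x_{i,e}\bar a>x_{i,e}a$, and hence $\bar x_{i,e}>x_{i,e}$.

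Suppose next that the price has increased. Then $\bar x_e>x_e$ and $\bar x_e\bar a\ge x_ea$ by~\eqref{eq:up}. If $N_e=N$, the inner sum in~\eqref{eq:count} equals $\bar x_e-x_e>0$. Otherwise, every $i\notin N_e$ has $\bar x_{i,e}\bar a<x_{i,e}a$. This forces $x_ea>0$ and
\[
\frac{\bar x_{i,e}}{\bar x_e}=\frac{\bar x_{i,e}\bar a}{\bar x_e\bar a}<\frac{x_{i,e}a}{x_ea}=\frac{x_{i,e}}{x_e}.
\]
The players in $N_e$ therefore hold a strictly larger share of a strictly larger load. In particular $N_e\ne\emptyset$, and the inner sum is again positive.

So the inner sum is positive whenever $N_e\ne\emptyset$, and $N_e\ne\emptyset$ whenever the price of $e$ has increased. By~\eqref{eq:count}, all sets $N_e$ are empty.
\end{proof}

\begin{remark}
The proof applies to arbitrary polymatroid base polytopes. It also allows nonatomic populations next to the large players: their marginal cost is the price, so they belong to $N_e$ exactly when the price has increased. If all players are nonatomic, slopes play no role and we recover the immunity theorem of~\cite{FGHPZ}.
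\end{remark}

\subsection{Proof of Theorem~\ref{thm:weak}: (II) $\Rightarrow$ (I).}

We use the following fact from~\cite[Lemma~4.4]{FGHPZ}. If a non-empty clutter is not the set of bases of a matroid, then it has members $X,Y$ and distinct elements $e,f,g\in X\Delta Y$ such that every member contained in $X\cup Y$ contains $e$ or contains both $f$ and $g$. We may assume $e\in X$, and then $f,g\in Y\setminus X$.

\begin{proposition}\label{prop:nonmatroid}
Suppose that $\S_1$ is not the set of bases of a matroid. There is a resource $f$ such that, for every small $\eps>0$, there are affine costs and a capacity expansion that raises the price of $f$ from $O(\sqrt\eps)$ to $\frac12-O(\sqrt\eps)$ when player~1 has demand one and is alone. The same holds in the presence of a second player with set system $\{\{f\}\}$ and demand $\eps$.
\end{proposition}

\begin{proof}
Let $c_e(t)=1+\eps t$, $c_f(t)=t$ and $c_g(t)=t/\eps$. The other resources in $X\cup Y$ cost $\eps t$, and all remaining resources cost $3+t$. Expand $g$ so that $\bar c_g(t)=\eps t$. The marginal cost of $X$ is always below $3$, so player~1 only uses subsets of $X\cup Y$. Her loads $y_e,y_f,y_g$ thus satisfy $y_e\ge1-y_f$ and $y_e\ge1-y_g$.

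Before the expansion, she pays at least $1-y_g+y_f^2+y_g^2/\eps\ge1+y_f^2-\eps/4$. Using $X$ alone would cost her $1+O(\eps)$. Hence $y_f=O(\sqrt\eps)$. After the expansion, she pays at least $1-y_f+y_f^2=\frac34+(y_f-\frac12)^2$. An even split between $X$ and $Y$ would cost her $\frac34+O(\eps)$. Hence $|y_f-\frac12|=O(\sqrt\eps)$.
\end{proof}

Giving all other players demand zero completes the proof of Theorem~\ref{thm:weak}.

\subsection{Which Cost Reductions are Harmless?}

The restriction to improvements cannot be relaxed for even one pair of cost functions.

\begin{theorem}\label{thm:safe}
Let $\bar c\le c$ be cost functions. The following are equivalent.
\begin{enumerate}
\item[\rm(I)] $\bar c$ is an improvement of $c$.
\item[\rm(II)] In no matroid game does replacing $c$ by $\bar c$ on a resource raise an equilibrium price.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:mono} gives (I) $\Rightarrow$ (II). Suppose that (I) fails at a pair $t,\bar t$ with $\bar c(\bar t)=c(t)$. Note that $\bar t\ge t$. We build a game in which every player splits her demand between a resource $e$, on which $c$ is replaced by $\bar c$, and a private resource of her own. The private resources are fitted by Lemma~\ref{lem:fit}(i).

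\emph{Case 1: $\bar t\,\bar c'(\bar t)<t\,c'(t)$.} Choose $s>\bar t$ with $\bar c^*(s)<c^*(t)$. Take one player with demand $s$ whose private resource has marginal cost $\bar c^*(s)$ at load $0$ and $c^*(t)$ at load $s-t$. The load of $e$ changes from $t$ to $s$, and its price rises because $\bar c(s)>\bar c(\bar t)=c(t)$.

\emph{Case 2: $\bar c'(\bar t)>c'(t)$.} By continuity we may assume $t>0$. Put $y=t/2$. Choose $\bar y<y$ close to $y$, and then $s<\bar t$ close to $\bar t$, such that
\[
\bar c(s)+\bar y\,\bar c'(s)>c(t)+y\,c'(t)\qquad\text{and}\qquad s-\bar y>t-y.
\]
Player~1 has demand $y$. She puts $y$ on $e$ before the change and $\bar y$ afterwards. There are $k$ further players with demand $(s-\bar y)/k$ each. Each of them puts $(t-y)/k$ on $e$ before the change and her whole demand afterwards. So the load of $e$ changes from $t$ to $s$.

For player~1, the marginal cost on $e$ and the load on her private resource both increase. For the others, both decrease once $k$ is large, because $\bar c(s)<c(t)$. Lemma~\ref{lem:fit}(i) therefore provides private resources for which both profiles are equilibria. The price of the private resource of player~1 rises.
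\end{proof}

For example, lowering a toll means $\bar c=c-\beta$ for a constant $\beta>0$. This is an improvement only if $c'$ is constant. With any non-affine cost function, lowering a toll can therefore cause the weak paradox even when all strategies are singletons.

\section{A Characterization of the Strong Braess Paradox.}

Let $K_i=\bigcap_{S\in\S_i}S$ be the set of mandatory resources of player $i$, and let $O_i=\bigl(\bigcup_{S\in\S_i}S\bigr)\setminus K_i$ be her set of optional resources. For a clutter $\S$ and $p\in\R^E_{>0}$, let $\F(p)$ be the family of its cheapest members under $p$, and put
\[
L(p)=\operatorname{span}\{\chi_S-\chi_T\mid S,T\in\F(p)\}.
\]
A nonzero vector of a subspace is \emph{elementary} if its support is inclusion-wise minimal.

\begin{definition}\label{def:compl}
A resource $f\ne e$ is a \emph{complement} of $e$ in $\S$ if, for some $p\in\R^E_{>0}$, an elementary vector $z$ of $L(p)$ has $z_e>0$ and $z_f>0$.
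\end{definition}

\begin{example}
The bases of a matroid have no complements. Indeed, $\F(p)$ is again the set of bases of a matroid, $L(p)$ consists of the vectors that sum to zero on each of its components, and the elementary vectors are multiples of $\chi_e-\chi_f$. In contrast, take the paths of the Braess network together with an additional direct arc $e$ from the source to the sink. When all four paths are cheapest, $L(p)$ is the cycle space. The cycle through $e$ and the middle arc shows that the middle arc is a complement of $e$.
\end{example}

\begin{framed}
\begin{theorem}\label{thm:strong}
For a family $(E,\S_i)_{i\in N}$ of clutters, the following are equivalent.
\begin{enumerate}
\item[\rm(I)] {\rm(a)} The sets $O_i$ are pairwise disjoint, and {\rm(b)} for all $i\ne j$, no resource of $K_i\cap O_j$ has a complement in $\S_j$.
\item[\rm(II)] The family is immune to the strong Braess paradox.
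\end{enumerate}
If {\rm(I)} fails, then the paradox can be produced by capacity expansions alone, with only two players present.
\end{theorem}
\end{framed}

Thus a family of matroids is immune exactly when (a) holds. A family of two or more copies of one clutter is immune only if the clutter has a single member.

Under (a) the game decomposes. Put $b_r=\sum_{i:\,r\in K_i}d_i$. The load of $r$ is $b_r+x_{j,r}$ if $r\in O_j$, and it is $b_r$ if $r$ is optional for nobody. In equilibrium, $x_j/d_j$ is the unique solution of
\begin{equation}\label{eq:own}
\min_{u\in P_j}\ \sum_{r\in O_j}u_r\,c_r(b_r+d_ju_r).
\end{equation}
The cost $\pi_j$ is this minimum plus the sum of the prices on $K_j$.

\subsection{Proof of Theorem~\ref{thm:strong}: (I) $\Rightarrow$ (II).}

We first prove a sensitivity result for a single resource.

\begin{lemma}\label{lem:sens}
Let $e$ have no complement in $\S$, and let $P$ be the convex hull of $\{\chi_S\mid S\in\S\}$. For $r\in E$, let $\bar M_r\le M_r$ be non-negative, continuous and strictly increasing functions on $[0,1]$. Let $u$ and $\bar u$ minimize $\sum_r\int_0^{u_r}M_r$ and $\sum_r\int_0^{u_r}\bar M_r$ over $P$, respectively. Then $\bar M_e(\bar u_e)\le M_e(u_e)$.
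\end{lemma}

\begin{proof}
The minimizers are unique and depend continuously on the functions. By adding a small constant and passing to the limit, we may assume that all functions are positive. For $\theta\in[0,1]$, let $u^\theta$ be the minimizer for $M^\theta=(1-\theta)M+\theta\bar M$, and let $m^\theta_r=M^\theta_r(u^\theta_r)$.

For each of the finitely many families $\F=\F(p)$, let $\Theta_\F$ be the set of those $\theta$ for which all members of $\F$ are cheapest under $m^\theta$ and $u^\theta$ is a convex combination of their characteristic vectors. These sets are closed. They cover $[0,1]$, since $\theta\in\Theta_{\F(m^\theta)}$.

We claim that $m^\theta_e$ is nonincreasing on each $\Theta_\F$. Let $\theta<\theta'$ lie in $\Theta_\F$, and put $v=u^{\theta'}-u^\theta$ and $n=m^{\theta'}-m^\theta$. Then $v\in L(p)$ and $n\perp L(p)$. Since $M^{\theta'}\le M^\theta$, we have $n_r\le0$ whenever $v_r\le0$. Suppose that $n_e>0$, so that $v_e>0$. Every vector of a subspace is a sum of elementary vectors that agree with it in sign wherever they are nonzero~\cite{Rockafellar}. Choose such a vector $z$ with $z_e>0$. As $e$ has no complement, every other nonzero entry $z_r$ is negative. For these entries $v_r<0$ and hence $n_r\le0$. This gives $\langle n,z\rangle>0$, a contradiction.

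Finally, start at $\theta=0$. As long as $\theta<1$, some $\Theta_\F$ contains a sequence decreasing strictly to $\theta$, and hence contains $\theta$. Move to the maximum of this set. No family is used twice, so we reach $1$ after finitely many moves. None of them increases $m_e^\theta$.
\end{proof}

Assume (I), and consider an improvement and a player $i$ with $\bar d_i>0$. Her objective in~\eqref{eq:own} decreases pointwise, so its minimum does not increase. It remains to show that no $e\in K_i$ becomes more expensive. This is clear unless $e\in O_j$ for a player $j$ with $\bar d_j>0$, since otherwise $\bar x_e=\bar b_e\le x_e$.

For such $j$ and $r\in O_j$, the derivative of the $r$-th term of~\eqref{eq:own} is
\[
M_r(u)=c_r(b_r+d_ju)+d_ju\,c_r'(b_r+d_ju).
\]
We have $\bar M_r\le M_r$ by~\eqref{eq:down}. The coordinates outside $O_j$ are constant on $P_j$, and for them we put $M_r(u)=\bar M_r(u)=u$. By (b) and Lemma~\ref{lem:sens}, $\bar m_{j,e}\le m_{j,e}$. On the other hand,
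\[
m_{j,e}=c_e(x_e)+\Bigl(1-\frac{b_e}{x_e}\Bigr)\,x_e\,c_e'(x_e).
\]
If the price of $e$ had increased, then by~\eqref{eq:up} and $\bar b_e\le b_e$, neither $1-b_e/x_e$ nor $x_ec_e'(x_e)$ would have decreased. This would give $\bar m_{j,e}>m_{j,e}$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:strong}: Necessity of (a).}

Let $e\in O_1\cap O_2$, give all other players demand zero, and put $\ell=|E|$. We construct an instance in which the small player~2 is drawn away from $e$. The large player~1 takes her place, so the price of $e$ hardly falls and player~2 loses.

\paragraph{Step 1: Prices for the Small Player.}
Pick $S_0\in\S_2$ with $e\in S_0$. Choose positive numbers $p_r$, $r\ne e$, with distinct subset sums, such that $p(S_0-e)<p_r$ for all $r\notin S_0$. Let $S$ minimize $p(S-e)$ among the members of $\S_2$ containing $e$, and let $T$ minimize $p(T)$ among those avoiding $e$. Since $T\not\subseteq S_0$, the number $p_e:=p(T)-p(S-e)$ is positive. Now $S$ and $T$ are the only cheapest members of $\S_2$ under $p$. Fix a resource $g\in T\setminus S$.

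\paragraph{Step 2: Marginal Costs for the Large Player.}
Pick $S_1\in\S_1$ with $e\in S_1$. Put $\omega_e=2\ell$, $\omega_r=1/(2\ell^2)$ for $r\in S_1-e$, and $\omega_r=1$ otherwise. Let $u$ minimize $\sum_r\omega_ru_r^2$ over $P_1$, and let $m_r=\omega_ru_r$. Then $u$ is a convex combination of sets that are cheapest under $m$, and their common cost is $\sum_r\omega_ru_r^2$.

We have $u_e<1$, because a set avoiding $e$ has objective value at most $\ell$. We also have $u_e>0$. Otherwise every set in the combination leaves $S_1$, so $u(E\setminus S_1)\ge1$ and $\sum_r\omega_ru_r^2\ge1/\ell>m(S_1)$, which is impossible.

Let $R=\supp u$, and let $\F$ consist of the cheapest sets that lie within $R$. The members of $\F$ cover $R$. Some contain $e$ and some do not. Scale $p$ so that $p_r<m_r$ on $R$, and redefine $m_r:=p_r$ outside $R$. Then $\F$ is exactly the family of cheapest members of $\S_1$ under $m$. Let $\bar m=(1-\theta)m$ on $R$ and $\bar m=p$ outside $R$. Here $\theta>0$ is so small that $\F$ is also the family of cheapest members under $\bar m$, and
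\begin{equation}\label{eq:ratio}
0.9<\frac{\bar m_r-p_r}{m_r-p_r}<1\qquad\text{for all }r\in R.
\end{equation}
For both vectors, small changes outside $R$ do not alter the cheapest family.

\paragraph{Step 3: The Two Profiles.}
Let $u^1$ and $u^0$ be the averages of $\chi_Z$ over the members $Z\in\F$ that contain $e$ and avoid $e$, respectively. Put $k=|\F|$ and $B=1+2k(k+1)\max_rm_r$. Choose $\rho\in(0,\frac12)$ with $(m_e-p_e)/\rho>2\ell B$. Next we choose a small $\sigma>0$, specified in Step~6. Last, we let $\delta>0$ tend to zero and write $\eps=\sigma\delta$. The demands are $d_1=1$ and $d_2=\delta$, and the profiles are
\begin{align*}
x_1&=(1-\rho)u^0+\rho u^1,&\bar x_1&=x_1+k\eps(u^1-u^0),\\
x_2&=(\delta-\eps)\chi_S+\eps\chi_T,&\bar x_2&=(\delta-2\eps)\chi_S+2\eps\chi_T.
\end{align*}
Positive entries of $u^0$ and $u^1$ are at least $1/k$. So for $r\in R$ there are two possibilities:
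\begin{equation}\label{eq:loads}
\bar x_r\ge x_r\ \text{ if }u^0_r=0;\qquad x_r-\bar x_r\le(k+1)\eps\ \text{ and }\ x_{1,r}\ge\tfrac1{2k}\ \text{ if }u^0_r>0.
\end{equation}

\paragraph{Step 4: Prices and Slopes.}
We prescribe prices $\gamma_r,\bar\gamma_r$ and slopes $a_r,\bar a_r$. The resulting marginal costs of player~2 are $n_r=\gamma_r+a_rx_{2,r}$ and $\bar n_r=\bar\gamma_r+\bar a_r\bar x_{2,r}$.

A resource $r\notin R\cup\{g\}$ has cost $p_r+t$ in both games. For $r\in R\setminus\{g\}$, put $\gamma_r=p_r$ and $\bar\gamma_r=p_r-B\eps$, and define the slopes by
\begin{equation}\label{eq:big}
\gamma_r+a_rx_{1,r}=m_r,\qquad\bar\gamma_r+\bar a_r\bar x_{1,r}=\bar m_r.
\end{equation}
In particular, $a_e=(m_e-p_e)/\rho>2\ell B$. By~\eqref{eq:ratio}, for small $\delta$ all $r\ne g$ satisfy
\begin{equation}\label{eq:slopes}
0.9\,a_r\le\bar a_r\le a_r\qquad\text{and}\qquad|\gamma_r-\bar\gamma_r|\le B\eps.
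\end{equation}

The resource $g$ is used to make player~2 indifferent between $S$ and $T$. This requires $n_g=n(S)-n(T-g)$ and $\bar n_g=\bar n(S)-\bar n(T-g)$. Both numbers tend to $p_g$. By~\eqref{eq:slopes},
\begin{align*}
a_r(\delta-\eps)-\bar a_r(\delta-2\eps)&\ge a_r\eps&&\text{for }r\in S\setminus T,\\
a_r\eps-2\bar a_r\eps&\le0&&\text{for }r\in T\setminus S,\ r\ne g.
\end{align*}
It follows that
\begin{equation}\label{eq:trigger}
n_g-\bar n_g\ge a_e\eps-\ell B\eps\ge B\eps.
\end{equation}

If $g\notin R$, let $c_g(t)=\beta+\alpha t$ with $\beta=\bar n_g-4\eps$ and $\alpha=(n_g-\beta)/(2\eps)$. Then $\alpha\ge1$ by~\eqref{eq:trigger}, and we expand $g$ to $\bar c_g(t)=\beta+t$. This yields the required marginal costs, and $\bar a_g=1$.

If $g\in R$, determine $\gamma_g,a_g,\bar\gamma_g,\bar a_g$ from~\eqref{eq:big} and the equations $\gamma_g+a_g\eps=n_g$ and $\bar\gamma_g+2\bar a_g\eps=\bar n_g$. Both prices tend to $p_g$, and $\bar a_g/a_g$ tends to the ratio in~\eqref{eq:ratio}. Hence, for small $\delta$,
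\[
\gamma_g-\bar\gamma_g=n_g-\bar n_g+(2\bar a_g-a_g)\eps\ge B\eps.
\]

In both cases, all prices and all marginal costs of player~2 tend to $p$. For small $\delta$, her cheapest sets are therefore $S$ and $T$. By~\eqref{eq:big} and Step~2, the cheapest sets of player~1 are those in $\F$. So $x$ and $\bar x$ are equilibria for any cost functions with the prescribed prices and slopes.

\paragraph{Step 5: Cost Functions on $R$.}
Fix $r\in R$ and let $\Delta=\gamma_r-\bar\gamma_r$. Then $\Delta\ge B\eps$ and $\Delta\to0$. Put
\[
\hat a=\frac{a_r+\bar a_r}2,\qquad t_1=x_r-\frac{\Delta}{\hat a},\qquad\kappa=\frac{\bar x_r}{t_1}.
\]
We have $t_1\le\bar x_r$. This is clear in the first case of~\eqref{eq:loads}. In the second case $\hat a\le a_r\le2km_r$, so $\Delta/\hat a\ge(k+1)\eps$. Thus $\kappa\ge1$. Moreover $\kappa\to1$, while the limit of $\bar a_r/a_r$ is less than one. For small $\delta$ we obtain
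\[
\kappa\bar a_r<\hat a=\frac{\gamma_r-\bar\gamma_r}{x_r-t_1}<a_r.
\]
Lemma~\ref{lem:fit}(ii) gives a cost function with value $\bar\gamma_r$ and slope $\kappa\bar a_r$ at $t_1$, and with value $\gamma_r$ and slope $a_r$ at $x_r$. Its expansion by $\kappa$ has value $\bar\gamma_r$ and slope $\bar a_r$ at $\bar x_r$, as required.

\paragraph{Step 6: The Small Player Loses.}
Write $A=a(S\setminus T)$, so that $A\ge a_e>2\ell B$. The indifference of player~2 gives
\begin{align*}
\gamma(T)-\gamma(S)&=\delta\bigl[(1-\sigma)A-\sigma\,a(T\setminus S)\bigr]\le\delta A,\\
\bar\gamma(T)-\bar\gamma(S)&=\delta\bigl[(1-2\sigma)\,\bar a(S\setminus T)-2\sigma\,\bar a(T\setminus S)\bigr].
\end{align*}
We have $\bar a(S\setminus T)\ge0.9A$, and the limits of the slopes $\bar a_r$ do not depend on $\sigma$. We can therefore fix $\sigma$ so small that $\bar\gamma(T)-\bar\gamma(S)\ge\frac34\delta A$ for all small $\delta$. Then
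\begin{align*}
\pi_2(x)&=\gamma(S)+\sigma\bigl(\gamma(T)-\gamma(S)\bigr)\le\gamma(S)+\eps A,\\
\bar\pi_2(\bar x)&=\bar\gamma(S)+2\sigma\bigl(\bar\gamma(T)-\bar\gamma(S)\bigr)\ge\gamma(S)-\ell B\eps+\tfrac32\eps A.
\end{align*}
Since $A>2\ell B$, we get $\bar\pi_2(\bar x)>\pi_2(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:strong}: Necessity of (b).}

We may now assume (a). Let $e\in K_i\cap O_j$ have a complement $f$ in $\S_j$, witnessed by $p$ and $z$. The vectors of $L(p)$ vanish outside $O_j$, so $f\in O_j$. We first let player $j$ play alone with demand one, and we make the sum of the prices on $K_i\cap O_j$ increase.

Let $D$ be the diagonal matrix with entries $1$ on $\supp z$ and $H\ge1$ elsewhere. Let $v$ minimize $\frac12v^\top Dv-v_f$ over $L(p)$. Then $n:=Dv-\chi_f$ is orthogonal to $L(p)$, and in particular $\langle z,v\rangle=z_f$. From $v^\top Dv\le2v_f$ we see that $v$ stays bounded as $H\to\infty$, and that its entries outside $\supp z$ tend to zero. Since $z$ is elementary, $v$ tends to $z_fz/\|z\|^2$. Fix $H$ so large that $v_e>0$ and $0<v_f<1$. Then $n_f<0$, and $n_r$ has the same sign as $v_r$ for all $r\ne f$.

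Let $u$ be the average of $\chi_Z$ over $Z\in\F(p)$. For small $\eps>0$, the vector $\bar u=u+\eps v$ is also a convex combination of these characteristic vectors, and $\bar p=p+\eps n$ is positive with $\F(\bar p)=\F(p)$. So $u$ and $\bar u$ are equilibria if their marginal costs are $p$ and $\bar p$. We arrange this as follows.
\begin{itemize}
\item If $v_r=0$, take any cost function with $c_r^*(u_r)=p_r$.
\item If $v_r\ne0$ and $r\ne f$, apply Lemma~\ref{lem:fit}(iii) to obtain $c_r^*(u_r)=p_r$ and $c_r^*(\bar u_r)=\bar p_r$.
\item For $f$, apply Lemma~\ref{lem:fit}(iii) to obtain $c_f^*(\bar u_f/2)=\bar p_f$ and $c_f^*(u_f)=p_f$, and double the capacity of $f$. This is possible because $\bar u_f/2<u_f$ and $\bar p_f<p_f$.
\end{itemize}
Choose the parameter $\eta$ of the lemma first for $e$, and then at most $\eta/|E|$ for all other resources. The price of $e$ rises by $\eta$, and so the sum of the prices on $K_i\cap O_j$ increases strictly.

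Now add player $i$ with a small positive demand. The solution of~\eqref{eq:own} for player $j$ is continuous in $b$, so this sum still increases. The remaining part of $\pi_i$ does not change, because $f\notin O_i$. Hence $\pi_i$ increases, which completes the proof of Theorem~\ref{thm:strong}. \qed

\section{The Size of the Strong Braess Paradox.}

Polynomials of degree at most $q$ with non-negative coefficients satisfy $t\,c'(t)\le q\,c(t)$.

\begin{framed}
\begin{theorem}\label{thm:size}
\begin{enumerate}
\item[\rm(i)] If all cost functions of a matroid game satisfy $t\,c_e'(t)\le q\,c_e(t)$, then for every improvement and every player with $\bar d_i>0$, the equilibria satisfy
\[
\bar\pi_i(\bar x)\le\Bigl(1+\frac q4\Bigr)\pi_i(x).
\]
\item[\rm(ii)] For every integer $q\ge1$, the factor is best possible for polynomials of degree at most $q$ with non-negative coefficients, even for singleton strategies and one capacity expansion.
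\item[\rm(iii)] If $\S_1$ is not the set of bases of a matroid, then there is a resource $f$ such that, for the family $(\S_1,\{\{f\}\})$, the ratio $\bar\pi_2(\bar x)/\pi_2(x)$ is unbounded over affine costs.
\end{enumerate}
\end{theorem}
\end{framed}

\begin{proof}
(i) Let $u=x_i/d_i$ and $\bar u=\bar x_i/\bar d_i$. Denote the prices by $\gamma,\bar\gamma$ and the slopes by $a,\bar a$. Theorem~\ref{thm:mono} and~\eqref{eq:down} give $\bar\gamma\le\gamma$ and $\bar a\le a$. The equilibrium condition gives $\langle\bar m_i,\bar u\rangle\le\langle\bar m_i,u\rangle$. We combine it with $\bar u_e(u_e-\bar u_e)\le u_e^2/4$, an estimate familiar from price of anarchy bounds~\cite{CCS}, and obtain
\[
\bar\pi_i(\bar x)=\langle\bar\gamma,\bar u\rangle\le\langle\bar\gamma,u\rangle+\bar d_i\sum_e\bar a_e\bar u_e(u_e-\bar u_e)\le\langle\gamma,u\rangle+\frac14\sum_e(a_ed_iu_e)\,u_e.
\]
Since $a_ed_iu_e\le a_ex_e\le q\gamma_e$ and $\langle\gamma,u\rangle=\pi_i(x)$, the bound follows.

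(ii) Let $\eps>0$ be small, $s=1-\eps$ and $M=s^q+qs^{q-1}/2$. Player~1 has demand $1+\eps$ and uses resources $e$ and $g$ with
\[
c_e(t)=t^q,\qquad c_g(t)=M-\eps+\alpha t,
\]
where $\alpha$ is determined by $c_g^*(\eps)=1+q$. Expand $g$ so that $\bar c_g^*(\frac12+\eps)=M$. There are $k$ further players with demand $h=(s-\frac12)/k$ each, where $k$ is so large that $M':=s^q+qs^{q-1}h<1$. Each of them can use $e$ or a private affine resource with $c^*(0)=M'$ and $c^*(h)=1$.

Before the expansion, it is an equilibrium for player~1 to put $1$ on $e$ and $\eps$ on $g$ while the others stay on their private resources. Afterwards, it is an equilibrium for her to put $\frac12$ on $e$ and the rest on $g$ while the others move entirely to $e$. As $\eps\to0$, her cost tends to $1$ in the first case and to $\frac12+\frac12(1+\frac q2)=1+\frac q4$ in the second.

(iii) This is the second statement of Proposition~\ref{prop:nonmatroid}.
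\end{proof}

\section{Conclusions}

In atomic splittable games, as in nonatomic ones, matroids characterize immunity to the weak Braess paradox. For the strong paradox the two models differ. Immunity is lost as soon as two players both have a choice about one resource, and what distinguishes matroids is that the loss stays bounded.

Two questions are not settled here. The necessity proofs for Theorem~\ref{thm:strong} use non-affine convex costs, and we do not know which additional families become immune to the strong paradox if only affine costs are allowed. Also, the existence of a complement is a finite condition, but we have not given a polynomial-time test for it.

\end{document}
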